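# Hofer-minimal loops of real Lagrangians without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akveld and Salamon proved that certain half-turns of $\mathbb RP^n\subset\mathbb CP^n$ minimize Hofer length in their Hamiltonian isotopy class. Hyvrier extended this to monotone Lagrangians and semifree circle actions. For real Lagrangians we remove both assumptions. A half-turn is minimal if two Stiefel–Whitney classes are nonzero and the real fixed set has a perfect Morse function. It is not minimal if one of the two underlying bundles has a nowhere vanishing section. This applies to all toric manifolds, and it computes the minimal length of every linear loop of every real flag manifold. We also settle two questions of Akveld and Salamon about the non-symplectic interval.

## 1. Introduction

Throughout, $(M,\omega)$ is a closed symplectic $2n$-manifold, Lagrangians are closed and connected, and $\iota(X_H)\omega=dH$. An exact Lagrangian loop $\Lambda=\{\Lambda_t\}_{t\in\mathbb R/\mathbb Z}$ generated by $H_t$ has Hofer length
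$$\ell(\Lambda)=\int_0^1\Big(\max_{\Lambda_t}H_t-\min_{\Lambda_t}H_t\Big)dt .$$
Let $\nu(\Lambda)$ be the infimum of $\ell$ over the Hamiltonian isotopy class of $\Lambda$. Akveld and Salamon defined two more invariants of this class: the relative K-area $\chi$, and the width $\varepsilon$ of the non-symplectic interval (recalled in §2). They proved [AS, Theorem B] that
$$\varepsilon(\Lambda)\le\chi(\Lambda)=\nu(\Lambda).\tag{1}$$

### Previous results

- Akveld and Salamon [AS, Theorem A] considered the loop $\Lambda^k$ of $\mathbb RP^n\subset\mathbb CP^n$ obtained by multiplying one coordinate by $e^{\pi ikt}$. They proved $\nu(\Lambda^k)=\frac12$ for $1\le k\le n$, when lines have area $1$. They expected similar results for non-monotone toric manifolds [AS, Remark 6.7].
- The strongest generalization I know is due to Hyvrier [Hy]. For a **monotone** Lagrangian with minimal Maslov number at least $2$, a loop generated by half of a **semifree** Hamiltonian circle action minimizes Hofer length in its homotopy class.
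- In $\mathrm{Ham}(M)$, circle actions that are semifree near their extrema are length minimizing [MS, MT, Sa]. Shortening results are in [U, KS]. Lower bounds in $\mathrm{Ham}(M)$ do not give lower bounds for Lagrangian loops.

### New results

Call $L\subset M$ *real* if it is the whole fixed set of an antisymplectic involution $\sigma$. Write $b(X)=\dim H_*(X;\mathbb F_2)$. A Morse function on $X$ is *perfect* if it has $b(X)$ critical points.

Let $L$ be real. Let $H$ be a $\sigma$-invariant function, nonconstant on $L$, whose flow satisfies $\phi_2=\mathrm{id}$. This circle action need not be effective. Since $\sigma\phi_t=\phi_{-t}\sigma$, we have $\phi_1(L)=L$. We obtain the *half-turn loop*
$$\Lambda^H_t=\phi_t(L),\qquad \ell(\Lambda^H)=\max_LH-\min_LH .$$

Let $L^\phi\subset L$ be the set of points fixed by the circle. Let $F^+,F^-\subset L^\phi$ be the maximum and minimum sets of $H|_L$; they are connected submanifolds (§5.1). Along them $TM=TL\otimes\mathbb C$ and
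$$TL|_{F^\pm}=TF^\pm\oplus\bigoplus_{m\ge1}N_m^\pm ,$$
where $d\phi_t$ rotates $N_m^\pm\otimes\mathbb C$ through the angle $\pm\pi mt$. Put
$$E^\pm=\bigoplus_{m\ge2}(N_m^\pm)^{\oplus(m-1)}\longrightarrow F^\pm .$$
These are real forms of the obstruction bundles of McDuff and Tolman [MT]. Let $w_{\rm top}$ denote the top Stiefel–Whitney class, which is $1$ for a bundle of rank $0$. We use the following hypothesis.

> **(P)** The manifold $L^\phi$ admits a perfect Morse function.

It holds if all components of $L^\phi$ have dimension at most $2$, and so whenever $\dim M\le6$. It also holds for toric manifolds and flag manifolds (§6).

**Theorem 1.** *Let $L$ and $H$ be as above.*

*(a) If (P) holds, $w_{\rm top}(E^+)\ne0$ and $w_{\rm top}(E^-)\neq0$, then*
$$\varepsilon(\Lambda^H)=\chi(\Lambda^H)=\nu(\Lambda^H)=\max_LH-\min_LH .$$

*(b) If $E^+$ or $E^-$ has a nowhere vanishing section, then $\nu(\Lambda^H)<\ell(\Lambda^H)$.*

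If the action is semifree near $F^\pm$, then $E^\pm=0$ and the Stiefel–Whitney conditions hold. If $\dim F^\pm\le1$, then either these conditions or the hypothesis of (b) hold. In particular, Theorem 1 decides the minimality of every half-turn loop when $\dim M\le4$.

**Toric manifolds.** Let $M$ be any symplectic toric manifold, with torus $\mathbb R^n/\mathbb Z^n$, moment map $\mu$, polytope $\Delta$ and standard real locus $L$. Let $v_i$ be the outward primitive normals of the facets. Let $x_i\in H^1(L;\mathbb F_2)$ be dual to the preimage in $L$ of the $i$-th facet. Every $\xi\in\mathbb Z^n$ is uniquely a nonnegative integer combination $\sum m_iv_i$ of the normals of one cone of the fan. Put $x^\xi=\prod x_i^{m_i}$. This class can be computed from $\Delta$ by [DJ].

**Corollary 2.** *Let $\xi\ne0$ and $H=\frac12\langle\xi,\mu\rangle$. If $x^\xi\ne0$ and $x^{-\xi}\ne0$, then*
$$\nu(\Lambda^H)=\ell(\Lambda^H)=\tfrac12\Big(\max_\Delta\langle\xi,\cdot\rangle-\min_\Delta\langle\xi,\cdot\rangle\Big).$$
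*For $n\le3$ the condition is also necessary for $\nu=\ell$. If $x^\xi$ or $x^{-\xi}$ has degree greater than $n$, then $\nu<\ell$.*

For example, take $n\ge2$, $0<a<1$ and $\Delta=\{y_i\ge0,\ a\le\sum y_i\le1\}$. Then $M$ is a one-point blow-up of $\mathbb CP^n$. For $\xi=(k,\dots,k)$ with $k\geq 1$, both $E^\pm$ are sums of $k-1$ tautological line bundles over $\mathbb RP^{n-1}$. So the $k$-th iterate of this half-turn is minimal **exactly when $k\le n$**.

**Flag manifolds.** Let $G$ be a compact connected Lie group with trivial centre and an involutive automorphism $\vartheta$. Let $\mathfrak p\subset\mathfrak g$ be the $(-1)$-eigenspace. Let $M$ be any adjoint orbit meeting $\mathfrak p$, with the Kirillov–Kostant–Souriau form defined by $\langle\cdot,\cdot\rangle=-\text{Killing form}$. The real flag manifold $L=M\cap\mathfrak p$ is a single orbit of the identity component of $G^\vartheta$, and it is real for $\sigma=-\vartheta$. A loop $g_tG^\vartheta$ in the symmetric space $G/G^\vartheta$ defines a *linear loop* $g_tL$.

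**Corollary 3.** *Let $\Lambda$ be a linear loop. Let $\exp(t\xi)G^\vartheta$, with $\xi\in\mathfrak p$ and $0\le t\le1$, be a shortest closed Riemannian geodesic in the corresponding free homotopy class. Then*
$$\varepsilon(\Lambda)=\chi(\Lambda)=\nu(\Lambda)=\max_L\langle\xi,\cdot\rangle-\min_L\langle\xi,\cdot\rangle .$$

*In particular, let $M$ consist of the Hermitian matrices with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$, with $\omega$ normalized so that the diagonal is the moment map of the standard action of $\mathbb R^N/\mathbb Z^N$. Let $L$ consist of the real ones, and let $\Lambda^k$ be given by conjugation by $\mathrm{diag}(e^{\pi ikt},1,\dots,1)$. Then $\nu(\Lambda^k)$ depends only on $k$ mod $N$, and*
$$\nu(\Lambda^k)=\frac12\sum_{i=1}^k(\lambda_i-\lambda_{N+1-i}),\qquad 0\le k<N .$$

Theorem A of [AS] is the case $\lambda=(1,0,\dots,0)$.

Akveld and Salamon also asked whether $\varepsilon$ is always nonnegative [AS, Remark 3.6]. They conjectured that it vanishes for the constant loop at $\mathbb RP^n$ [AS, Remark 6.6].

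**Theorem 4.** *(a) Every exact loop through a real Lagrangian has $\varepsilon\ge0$, and the constant loop has $\varepsilon=0$.*

*(b) The constant loop at a displaceable Lagrangian has $\varepsilon=-\infty$.*

### Method and scope

The only Floer-theoretic input is the Arnold–Givental inequality.

**Theorem AG** (Bai–Shelukhin–Wang–Xu [BSWX, Theorem A]). *Let $Y$ be the fixed set of an antisymplectic involution of a closed symplectic manifold. If $\psi$ is a Hamiltonian diffeomorphism and $\psi(Y)$ is transverse to $Y$, then $\#(\psi(Y)\cap Y)\ge b(Y)$.*

In this generality the theorem comes from a recent preprint. For a class of symplectic quotients it goes back to Frauenfelder [F].

We show that a shorter loop would give a Hamiltonian image of $L\times S^1\subset M\times S^2$ meeting $L\times S^1$ transversally in only $2b(L)-2$ points. Using Lagrangian suspensions to bound Hofer length is an idea of Polterovich [P], who used non-displaceability. Here we use the exact number of intersection points.

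Hypothesis (P) is what turns Betti numbers into numbers of points, and I do not know whether it can be dropped. Hyvrier's theorem does not require (P) or that $L$ be real, so Theorem 1 does not contain it.

## 2. Lifted families

We need to keep track of the additive constants in Hamiltonians. A *lifted family* over a manifold $B$ is a smooth family of Lagrangians $\Lambda_\beta$, $\beta\in B$, together with a 1-form $\theta$ on its total space in $M\times B$. We require that $\theta$ vanishes on the fibres and that
$$\omega+d\theta=0\quad\text{on the total space.}$$
Over $[0,1]$ or $S^1=\mathbb R/\mathbb Z$ we have $\theta=h_t\,dt$. The condition then says that $dh_t$ is the velocity of $\Lambda_t$. We call $(\Lambda,h)$ a *lifted path* or *lifted loop*, and $h_t:\Lambda_t\to\mathbb R$ its Hamiltonian. Any smooth extension of $h_t$ to $M$ generates the path [AS, Lemma 2.2].

The following constructions give lifted families.

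- **(L1)** Pull back a lifted family by a map of bases, or add to $\theta$ a closed 1-form from the base.
- **(L2)** Let $s$ be a coordinate on $B$, and let $\rho_s$ be a path of symplectomorphisms with Hamiltonian $G_s$. Replace $(\Lambda,\theta)$ by $(\rho_s\Lambda,\ \rho_*\theta+G_s\,ds)$. This works because $\rho^*(\omega+d(G\,ds))=\omega$ on $M\times B$.
- **(L3)** In a Weinstein neighbourhood with form $dp\wedge dq$, take the graphs of $dS_\beta$, with $\theta=d_BS$. A lifted path passing through the zero section at time $t_0$ has this form near $t_0$, with $S_{t_0}=0$ and $h_t=\partial_tS_t$.

A *homotopy of lifted loops* is a lifted family over $[0,1]\times S^1$, with $\theta=k\,ds+h\,dt$. It is in particular a Hamiltonian isotopy of exact loops. A *homotopy of lifted paths* is a lifted family over $[0,1]^2$ such that, for $t=0,1$, the Lagrangian $\Lambda_{s,t}$ is independent of $s$ and $k_{s,t}=0$.

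The reverse $\bar P$ of a lifted path $P$ has Hamiltonian $-h_{1-t}$. We concatenate paths, or close them up to loops, after a reparametrization whose derivative is positive in the interior and vanishes to infinite order at the ends.

Suppose $P$ and $Q$ are homotopic paths starting at $\Lambda_0$. Then the loop $P*\bar Q$ is homotopic to $P*\bar P$, which is a pullback of $P$ by a map $S^1\to[0,1]$. Hence
$$P*\bar Q\ \text{ is homotopic to the constant loop }(\Lambda_0,0).\tag{2}$$
Constant loops at Hamiltonian isotopic Lagrangians are homotopic as well.

For a lifted loop $P=(\Lambda,h)$ define
$$c_+(P)=\inf\int_0^1\max h'_t\,dt,\qquad c_-(P)=\sup\int_0^1\min h'_t\,dt ,$$
where $(\Lambda',h')$ runs over the lifted loops homotopic to $P$. Adding a function $a(t)$ to $h$ adds $\int a$ to $c_\pm$. Also $c_-(P)=-c_+(\bar P)$.

**Lemma 2.1.** *For a lifted loop $P$ the following are equivalent:*

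1. *$c_+(P)<0$;*
2. *$P$ is homotopic to a loop with negative Hamiltonian;*
3. *$P$, viewed as a path, is homotopic to a path with negative Hamiltonian.*

*Proof.* Suppose $\int\max h'_t\,dt<0$. Choose a periodic function $a$ with $\dot a<-\max h'_t$, and add $d(s\,a(t))$ to the homotopy. This proves that 1 implies 2.

Given a homotopy of loops, let $\rho_s$ be generated by an extension of $k_{s,0}$. Applying $\rho_s^{-1}$ as in (L2) gives a homotopy of paths and does not change the values of $h$. So 2 implies 3. Closing up a homotopy of paths shows that 3 implies 1. ∎

We recall the definition of $\varepsilon$ from [AS, §3.3]. Let $D$ be the unit disc. Consider the forms $\tau=\omega+d\Theta$ on $D\times M$ such that $\Theta$ vanishes on each $\{z\}\times M$ and $\tau$ vanishes on the total space of $\Lambda$ over $\partial D$. Fix a lift $h$ of $\Lambda$. Then $\Theta$ restricts to another lift $(h_t+a(t))\,dt$. By the proof of [AS, Lemma 3.4], the number $a(\tau)=\int_0^1a$ is, up to an additive constant, the affine coordinate of the relative class $[\tau]$ used in [AS]. Thus
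$$\varepsilon(\Lambda)=\inf_{\tau^{n+1}>0}a(\tau)-\sup_{\tau^{n+1}<0}a(\tau).$$

The next lemma adapts the radial gauge argument of [AS, Theorem 3.3].

**Lemma 2.2.** $\varepsilon(\Lambda)=c_+(\Lambda,h)-c_-(\Lambda,h)$.

*Proof.* Let $A_{s,t}$ be functions on $M$, for $(s,t)\in[0,1]\times S^1$. Let $\psi_{s,t}$ be their flow in $s$, with $\psi_{0,t}=\mathrm{id}$, and let $\Psi$ be the resulting fibrewise map. The form $\Psi^*(\omega+d(A\,ds))-\omega$ is closed, and it vanishes on the slices $t=\text{const}$ and on $s=0$. So it equals $d(C\,dt)$ for a unique function $C$ vanishing at $s=0$.

The family $\psi_{s,t}^{-1}\Lambda_t$, with $\theta=\Psi^*(h\,dt-A\,ds)+C\,dt$, is therefore a homotopy from $(\Lambda,h)$ to
$$(\Lambda^A_t,h^A_t)=(\psi_{1,t}^{-1}\Lambda_t,\ h_t\circ\psi_{1,t}+C_{1,t}).$$

Every loop homotopic to $(\Lambda,h)$ arises in this way, with $A=0$ for small $s$. Indeed, make the homotopy stationary for small $s$, and let $\psi^{-1}$ be the flow of an extension of $k$. The two lifts of the resulting family have the same $ds$-component and agree at $s=0$, so they coincide.

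In polar coordinates $se^{2\pi it}$ write $\Theta=A\,ds+K\,dt$. Then
$$\Psi^*\tau=\omega+d(K'dt),\qquad K'=K\circ\Psi+C,\qquad K'|_{s=0}=0,$$
and $K'_{1,t}$ restricts to $h^A_t+a(t)$ on $\Lambda^A_t$. For $s>0$ the sign of $\tau^{n+1}$ is the sign of $\partial_sK'$. So $\tau^{n+1}>0$ implies $K'_{1,t}>0$, and hence $c_-+a(\tau)>0$.

Conversely, let $a$ be a constant with $c_-+a>0$. By Lemma 2.1 for the reversed loop, there is an $A$, vanishing for small $s$, with $h^A+a>0$. Choose $K'$ equal to a positive multiple of $s^2$ near $s=0$, with $\partial_sK'>0$ for $s>0$, and with $K'_{1,t}=h^A_t+a$ on $\Lambda_t^A$. Then $\tau=\Psi_*(\omega+d(K'dt))$ is smooth on $D\times M$, with $\tau^{n+1}>0$ and $a(\tau)=a$.

So the infimum in the definition of $\varepsilon$ is $-c_-$. In the same way the supremum is $-c_+$. ∎

## 3. Counting intersections of suspensions

In this section and the next, $L$ is real and $b=b(L)$. The *suspension* of a lifted loop is the Lagrangian
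$$\Sigma(\Lambda,h)=\{(x,t,h_t(x)):x\in\Lambda_t\}\subset(M\times S^1\times\mathbb R,\ \omega+dr\wedge dt).$$
Put $\Sigma_0=L\times S^1\times\{0\}$.

**Lemma 3.1.** *If $(\Lambda,h)$ is homotopic to $(L,0)$ and its suspension is transverse to $\Sigma_0$, then the two meet in at least $2b$ points.*

*Proof.* Along a homotopy we have $\omega+dh\wedge dt+d(k\,ds)=0$. So the suspensions form a lifted path with Hamiltonian $k$. They lie in $\{|r|<R\}$ for some $R$.

Identify $S^1\times(-R,R)$ with the complement of the poles in a sphere of area $2R$. Then $\Sigma(\Lambda,h)$ is a Hamiltonian image of $\Sigma_0$ in $M\times S^2$. Also $\Sigma_0$ is the fixed set of the product of $\sigma$ with the reflection $r\mapsto-r$. Apply Theorem AG. ∎

**Proposition 3.2.** *Let $P=(\Lambda,h)$ be a lifted path of Lagrangians Hamiltonian isotopic to $L$, and let $p\in L$. Assume:*

1. *$\Lambda_0$ and $\Lambda_1$ each meet $L$ transversally in exactly $b$ points;*
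2. *for all $t\in[0,1]$, $\Lambda_t$ meets $L$ transversally at $p$, and $h_t(p)=0$;*
3. *$h_t<0$ at all other points of $\Lambda_t\cap L$.*

*Then $P$ is not homotopic to a path with negative Hamiltonian.*

*Proof.* Suppose $Q$ is such a path. By assumption 2, the set of pairs $(t,x)$ with $x\in\Lambda_t\cap L$ and $x\ne p$ is compact. Add a small constant $\eta>0$ to the Hamiltonians of $P$ and $Q$. The paths remain homotopic, and the Hamiltonian of $Q$ remains negative. The Hamiltonian of $P$ is now positive at $p$ and negative at all other points of $\Lambda_t\cap L$.

By (2), the loop $P*\bar Q$ is homotopic to $(L,0)$. Its suspension meets $\Sigma_0$ only at the two junction times. We perturb it near each of them.

Put a junction at $t=0$. The Lagrangian there meets $L$ transversally in points $x_1=p,x_2,\dots,x_b$. Choose a Weinstein neighbourhood of this Lagrangian in which $L$ is the union of the cotangent fibres over the $x_i$. Near $t=0$ the loop consists of graphs of $dS_t$, as in (L3).

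In these coordinates the suspension is the graph of the full differential of $S(x,t)$, and $\Sigma_0$ is the union of the conormal bundles of the curves $\{x_i\}\times S^1$. So intersection points correspond to critical points of the functions
$$a_i(t)=S_t(x_i),$$
and transverse ones correspond to nondegenerate critical points.

The derivative $\dot a_i$ is the Hamiltonian at the point of $L$ over $x_i$. On the side of $\bar Q$ it is positive for all $i$. On the side of $P$ it is positive for $i=1$ and negative for $i\ge2$. Thus $a_1$ is strictly increasing, while each other $\dot a_i$ changes sign once, at $t=0$.

Hence there are arbitrarily $C^0$-small functions $e_i(t)$, supported near $0$, such that $a_1+e_1$ has no critical point and each other $a_i+e_i$ has exactly one, which is nondegenerate. Fix functions $\beta_i(x)$ with $\beta_i(x_j)=\delta_{ij}$, and replace $S_t$ by $S_t+\sum e_i(t)\beta_i$. For small $e_i$ the graphs stay in the neighbourhood, and linear interpolation is a homotopy of lifted loops.

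After doing this at both junctions, the suspension meets $\Sigma_0$ transversally in $2(b-1)$ points. This contradicts Lemma 3.1. ∎

## 4. A minimality criterion for loops

**Proposition 4.1.** *Let $P=(\Lambda,h)$ be a lifted path with $\Lambda_0=\Lambda_1=L$. Assume:*

1. *$h_t\le0$, and the zero set of $h_t$ is a set $Z\subset L$ independent of $t$.*
2. *Near some $p\in Z$, the set $Z$ is a submanifold with tangent space $V=T_pZ$. For all $t$, the Hessian of $h_t$ at $p$ has kernel $V$.*
3. *The loop $T_p\Lambda_t$ in $T_pM$ has Maslov index $\pm(n-\dim V)$.*
4. *There is a perfect Morse function $f$ on $L$ with a critical point of index $\dim V$ at $p$, whose Hessian is negative definite on $V$, such that $f(p)=0$ and $f<0$ on $Z\setminus\{p\}$.*

*Then $P$ is not homotopic to a path with negative Hamiltonian.*

*Proof.* **Step 1: $T_p\Lambda_t\cap T_pL=V$ for $0<t<1$.**

Put $d=n-\dim V$. The reduced loop $T_p\Lambda_t/V$ in $V^\omega/V$ also has Maslov index $\pm d$. Up to a sign convention, its velocity is the quadratic form induced by the Hessian of $h_t$, which is definite. The crossing formula for the Maslov index [RS] gives
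$$d=\frac d2+\sum_{0<t<1}\dim\big((T_p\Lambda_t\cap T_pL)/V\big)+\frac d2 .$$
So the sum vanishes.

**Step 2: a perturbation.**

A perfect Morse function on a connected closed manifold has exactly one local maximum. Composing $f$ with a diffeomorphism and adding a constant, we obtain a perfect Morse function $f_0$ with maximum $f_0(p)=0$. Scale $f_0$ down so that $u=f-f_0$ is negative on $Z\setminus\{p\}$ and has negative definite Hessian on $V$. Put $f_t=f_0+tu$, so that $f_1=f$.

Fix a Weinstein neighbourhood of $L$. Extend $f_0$ and $u$ to functions $\hat f_0$ and $\hat u$ on $M$ that are constant on the cotangent fibres near $L$. For small $\delta>0$, let $\rho_t$ be the time-$1$ map of $\delta\hat f_0$ followed by the time-$t$ map of $\delta\hat u$. On a fixed neighbourhood $U$ of $L$, the map $\rho_t$ is fibrewise translation by $\delta\,df_t$. In particular it fixes $p$.

By (L2) we obtain a lifted path $P'=(\Lambda',h')$ with
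$$\Lambda'_t=\rho_t\Lambda_t,\qquad h'_t\circ\rho_t=h_t+\delta\,\hat u\circ\rho_t .$$
Its ends are the graphs of $\delta\,df_0$ and $\delta\,df$. Each meets $L$ transversally in $b$ points.

**Step 3: for small $\delta$, $h_t'(p)=0$ and $h'_t<0$ elsewhere.**

On $U$ we have $\hat u\circ\rho_t=\hat u$. The Hessian of $h_t$ at $p$ is negative semidefinite with kernel $V$, and that of $\hat u$ is negative definite on $V$. So for some $\delta_0>0$ the Hessian of $h_t+\delta_0\hat u$ on $T_p\Lambda_t$ is negative definite for all $t$.

Thus $h_t+\delta_0\hat u<0$ on a fixed punctured neighbourhood of $p$. Since $h_t\le0$, the same holds there for every $\delta\in(0,\delta_0]$. On the compact complement of this neighbourhood, $\hat u<0$ wherever $h_t=0$. So the claim holds there too for small $\delta$.

**Step 4: for small $\delta$, every $\Lambda'_t$ is transverse to $L$ at $p$.**

Let $A_t$ be the Hessian of $f_t$ at $p$. It is negative definite on $V$. If the claim fails, there are $\delta_i\to0$, $t_i\to t_*$ and unit vectors $v_i\to v$ in $T_pL$ with
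$$(v_i,-\delta_iA_{t_i}v_i)\in T_p\Lambda_{t_i}\subset T_pL\oplus T_p^*L .$$
Since $T_p\Lambda_{t_i}$ is Lagrangian and contains $V$, we have $A_{t_i}(v_i,V)=0$. In the limit,
$$v\in T_p\Lambda_{t_*}\cap T_pL,\qquad A_{t_*}(v,V)=0 .$$
If $0<t_*<1$, Step 1 gives $v\in V$. This contradicts the definiteness of $A_{t_*}$ on $V$.

If $t_*\in\{0,1\}$, write $\Lambda_t$ as the graph of $dS_t$ for $t$ near $t_*$, with $S_{t_*}=0$ and $\partial_tS_t=h_t$. The Hessian $B_t$ of $S_t$ at $p$ satisfies $B_{t_i}v_i=-\delta_iA_{t_i}v_i$.

- For $t_*=0$ we have $B_t\le0$, so $A_0(v,v)\ge0$. But $A_0$ is negative definite.
- For $t_*=1$ we have $B_t\ge0$, so $A_1(v,v)\le0$. But $A_1$ has index $\dim V$ and is negative definite on $V$. It is therefore positive definite on the $A_1$-orthogonal complement of $V$, which contains $v$.

Both cases are impossible, which proves the claim.

So $P'$ satisfies the hypotheses of Proposition 3.2 for all small $\delta$. Suppose $P$ were homotopic to a path $Q$ with negative Hamiltonian. By (L2), $P'$ would be homotopic to $\rho_tQ$, whose Hamiltonian is negative for small $\delta$. This contradicts Proposition 3.2. ∎

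## 5. Proof of Theorem 1

### 5.1. Morse theory of $H|_L$

The facts in this subsection are due to Duistermaat [D]. Choose a compatible almost complex structure that is $\phi_t$-invariant and $\sigma$-anti-invariant. Along $L^\phi$ the weight spaces of the circle are preserved by $\sigma$, so they are complexifications of subbundles of $TL$. It follows that $H|_L$ is Morse–Bott with critical set $L^\phi$, and we obtain the splitting stated in §1. Moreover,
$$b(L^\phi)=b(L),\tag{3}$$
even if $L$ is disconnected.

To see this, let $L_j$ be the set of points of $L$ fixed by $\phi_{2^{1-j}}$. Then $\phi_{2^{-j}}$ is an involution of $L_j$ with fixed set $L_{j+1}$. We have $L_0=L$, and $L_j=L^\phi$ for large $j$. Smith's inequality gives $b(L^\phi)\le b(L)$, and the Morse–Bott inequalities give the reverse inequality.

So $H|_L$ is a perfect Morse–Bott function. Consequently $H_*(F^\pm;\mathbb F_2)\to H_*(L;\mathbb F_2)$ is injective. In particular $F^\pm$ is connected when $L$ is.

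### 5.2. Deforming the loop by a section

Normalize $\max_LH=0$. Write $F$, $E$, $N_m$ for $F^+$, $E^+$, $N_m^+$, and put $N=\bigoplus N_m$.

**Lemma 5.1.** *Let $\zeta$ be a smooth section of $E$, with zero set $Z$. Then the path $(\Lambda^H,H)$ is homotopic to a path $(\Lambda,h)$ such that, for all $t$,*
$$h_t\le0,\qquad h_t^{-1}(0)=Z,\qquad \min h_t=\min_LH .$$
*If $p$ is a transverse zero of $\zeta$, then conditions 2 and 3 of Proposition 4.1 hold at $p$.*

*Proof.* For a covector in $T^*N$, let $(x,q)$ be its base point, with $x\in F$ and $q\in N_x$. Let $y\in N_x^*\cong N_x$ be its restriction to the fibre. Consider
$$H_0=-\sum_m\frac{\pi m}2\big(|q_m|^2+|y_m|^2\big).$$
In a local orthonormal trivialization, its flow rotates $(q_m,y_m)$ through the angle $\pi mt$ and fixes the other coordinates. Together with multiplication of covectors by $-1$, this defines an $O(2)$-action.

Along $F$, the linearization of this action is symplectically isomorphic to that of the action generated by $\phi_t$ and $\sigma$. Moser's argument, carried out with invariant metrics, is equivariant under both the symplectic and the antisymplectic elements. It therefore identifies a neighbourhood of $F$ in $(M,L,H)$ with a neighbourhood of $F$ in $(T^*N,N,H_0)$.

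Write $\zeta=(\zeta_{m,j})_{1\le j<m}$, where $\zeta_{m,j}$ is a section of $N_m$. Define
$$a_m(x,t)=\sum_{j=1}^{m-1}\zeta_{m,j}(x)\sin(\pi jt),\qquad e(x,t)=\sum_m\Big(\frac{|\dot a_m|^2}{2\pi m}-\frac{\pi m}2|a_m|^2\Big).$$
Then $\int_0^1e\,dt=-R(x)$, where
$$R(x)=\sum_{j<m}\frac{\pi(m^2-j^2)}{4m}\,|\zeta_{m,j}(x)|^2$$
is a positive definite quadratic form in $\zeta(x)$. Put $c(x,t)=-\int_0^t(e+R)\,dt'$. Both $a=(a_m)$ and $c$ vanish at $t=0$ and $t=1$.

Let $\kappa$ be a cutoff function on $L$, equal to $1$ near $F$ and supported in a small neighbourhood of $F$. For small $\delta>0$ set
$$S_t(x,q)=\kappa\cdot\big(\delta\langle a(x,t),q\rangle+\delta^2c(x,t)\big).$$
Let $L_t$ be the graph of $dS_t$ over the support of $\kappa$, and let it agree with $L$ elsewhere. Put $\Lambda_t=\phi_t(L_t)$. By (L2) and (L3), this path has Hamiltonian
$$h_t\circ\phi_t=H+\partial_tS_t\quad\text{on }L_t .$$
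Since $S_0=S_1=0$, letting $\delta\to0$ gives a homotopy of paths to $(\Lambda^H,H)$.

Near $F$, where $\kappa=1$, we have $y=\delta a$ on $L_t$. Completing the square gives
$$h_t\circ\phi_t=-\sum_m\frac{\pi m}2\Big|q_m-\frac{\delta\,\dot a_m}{\pi m}\Big|^2-\delta^2R(x).\tag{4}$$
This is nonpositive, and it vanishes exactly when $\zeta(x)=0$ and $q=0$. At these points $dS_t=0$, so they are the points of $Z\subset F$, which $\phi_t$ fixes.

On all of $L$ the function $h_t\circ\phi_t$ equals $H|_L+O(\delta)$, and it equals $H|_L$ off the support of $\kappa$. So for small $\delta$ it has no other zeros, and its minimum is $\min_LH$.

Now let $p$ be a transverse zero. By (4), the Hessian of $h_t$ at $p$ has kernel $V=\ker d\zeta_p=T_pZ$. Letting $\delta\to0$ shows that the loop $T_p\Lambda_t$ is homotopic to $d\phi_t(T_pL)$. The absolute value of its Maslov index is therefore
$$\sum_m m\operatorname{rk}N_m=\operatorname{rk}N+\operatorname{rk}E=n-\dim V.\qquad∎$$

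**Proof of Theorem 1(b).** Replacing $H$ by $-H$ reverses the loop, so we may assume that $E^+$ has a nowhere vanishing section. Then $Z=\emptyset$ in Lemma 5.1. Closing up the path gives a Hamiltonian isotopic loop that is strictly shorter. ∎

This is a Lagrangian counterpart of the shortening constructions in [U, KS].

### 5.3. Choosing the section

Let $E\to F$ be a vector bundle of rank $r$. Call a triple $(g,\zeta,p)$ *adapted* if:

- $g$ is a perfect Morse function on $F$ with a critical point $p$ of index $r$;
- $\zeta$ is a section of $E$ with a transverse zero at $p$;
- $g>g(p)$ at all other zeros of $\zeta$, and the Hessian of $g$ is positive definite on $\ker d\zeta_p$.

Let $\gamma\to S^1$ be the Möbius line bundle.

**Lemma 5.2.** *Let $F$ be closed and connected with a perfect Morse function, and suppose $w_r(E)\ne0$. If $r=0$, then $E$ has an adapted triple. If $r\ge1$, then $E'=E\oplus\gamma\to F\times S^1$ has one.*

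*Proof.* For $r=0$, let $p$ be the minimum of a perfect Morse function.

Let $r\ge1$. Take a perfect Morse function $g$ and rearrange it to be self-indexing [Mi, §4]. The mod $2$ cellular differential vanishes. So $w_r(E)$ is a cochain that is nonzero on the cell of some critical point $z$ of index $r$. Lower $g$ slightly near $z$, so that $z$ lies below the other critical points of index $r$.

Choose $\eta>0$ so that no other critical value is within $4\eta$ of $g(z)$. Then $W=\{g\le g(z)+2\eta\}$ is homotopy equivalent to the union of the $(r-1)$-skeleton and the cell of $z$. Hence $w_r(E|_W)\ne0$.

The function $g'=g+\eta\cos\alpha$ on $F\times S^1$ is perfect, and $p=(z,0)$ is a critical point of index $r+1$. Put
$$A_-=\{g'\le g'(p)-\eta\},\qquad A=\{g'\le g'(p)\},\qquad A_+=\{g'\le g'(p)+\eta\}.$$
All critical points in $A_-$ have index at most $r$. Up to homotopy, $A_+$ is obtained from $A_-$ by attaching the $(r+1)$-cell of $p$. Also $A_+$ is isotopic to $W\times S^1$.

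Let $\mathcal O$ be the orientation local system of $E'$. The group $H^{r+1}(A_+;\mathcal O)$ is cyclic, generated by the cochain dual to the cell of $p$. It is annihilated by $2$, by the Künneth formula, because $\mathcal O$ has monodromy $-1$ around $S^1$. The Euler class of $E'|_{A_+}$ lies in this group and reduces mod $2$ to $w_r(E|_W)\times w_1(\gamma)\ne0$. So the Euler class is represented by the cochain with value $1$ on the cell of $p$.

Every cocycle representing the primary obstruction is the obstruction cocycle of some section over the $r$-skeleton [St, §33]. Thus $E'|_{A_-}$ has a nowhere vanishing section with degree $\pm1$ on the attaching sphere of $p$. The gradient flow deformation retracts $A\setminus\{p\}$ onto $A_-$, so this section extends without zeros to $A\setminus\{p\}$.

Choose Morse coordinates with $g'=g'(p)-|u|^2+|v|^2$, where $u\in\mathbb R^{r+1}$. Near $p$, the set $A\setminus\{p\}$ is the punctured cone $\{|v|\le|u|,\ u\neq0\}\simeq S^r$. There the section has degree $\pm1$. In a suitable trivialization it is therefore homotopic, through nowhere vanishing sections, to $(u,v)\mapsto u$.

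Using this homotopy and a cutoff, make the section equal to $u$ on a smaller punctured cone. Extend it by $u$ to a small closed ball around $p$, and then arbitrarily to $F\times S^1$. Finally, smooth it by a $C^0$-small change away from $p$. The resulting section $\zeta$ equals $u$ near $p$ and has no other zero in $A$. So $(g',\zeta,p)$ is adapted. ∎

### 5.4. Proof of Theorem 1(a)

Normalize $\max_LH=0$. We claim that $c_+(\Lambda^H,H)=0$. Clearly $c_+\le0$.

Suppose first that $E^+$ has an adapted triple $(g,\zeta,p)$. By (P), $g$ extends to a perfect Morse function on $L^\phi$. Extend it further to a function $\tilde g$ on $L$ that is constant on the fibres of a tubular neighbourhood of $L^\phi$. For small $\eta>0$,
$$f=-H|_L-\eta\,(\tilde g-g(p))$$
is a Morse function with the same critical points as $\tilde g|_{L^\phi}$. By (3), it is perfect.

The index of $f$ at $p$ is $\dim F^+-\operatorname{rk}E^+$, which is the dimension of $V=\ker d\zeta_p$. Its Hessian is negative definite on $V$, and $f<0$ at the other zeros of $\zeta$. So the path given by Lemma 5.1 satisfies all four hypotheses of Proposition 4.1. By Lemma 2.1, $c_+(\Lambda^H,H)\ge0$.

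In the remaining case $\operatorname{rk}E^+\ge1$, and we stabilize. Give lines in $\mathbb CP^2$ area $1$, and put
$$M'=M\times\mathbb CP^2,\qquad L'=L\times\mathbb RP^2,\qquad H'=H-\frac{|z_2|^2}{|z_0|^2+|z_1|^2+|z_2|^2}.$$
The second term rotates $z_2$ through the angle $2\pi t$. The real fixed set is $L^\phi\times(\mathbb RP^1\sqcup\{\mathrm{pt}\})$, so (P) still holds. The maximum set is $F^+\times\mathbb RP^1$, and its obstruction bundle is $E^+\oplus\gamma$.

By Lemma 5.2 and the first case, $c_+(\Lambda^{H'},H')=0$. Taking the product of a homotopy in $M$ with the fixed loop in $\mathbb CP^2$, whose Hamiltonian has maximum $0$, shows that
$$c_+(\Lambda^{H'},H')\le c_+(\Lambda^H,H).$$
This proves the claim.

Without the normalization, the claim reads $c_+=\max_LH$. Applying it to $-H$ gives $c_-=\min_LH$. By Lemma 2.2, $\varepsilon(\Lambda^H)=\ell(\Lambda^H)$. The theorem now follows from (1) and $\nu\le\ell$. ∎

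## 6. Proofs of the corollaries

We first check (P). Suppose the circle lies in a torus $T$ acting with a $\sigma$-invariant moment map, and suppose $L\cap M^T$ is finite. Choose a circle in $T$ whose fixed set is $M^T$. Apply §5.1 to its action on the fixed submanifold of $\phi$, whose real locus is $L^\phi$. Its Hamiltonian restricts to a perfect Morse function on $L^\phi$. So (P) holds.

**Proof of Corollary 2.** The torus has finitely many fixed points, so (P) holds. Also $\mu(L)=\Delta$. The set $F^+$ is the transverse intersection of the hypersurfaces of $L$ lying over the facets with $m_i>0$. The normal line bundle of the $i$-th hypersurface has weight $m_i$ and first Stiefel–Whitney class $x_i|_{F^+}$. Therefore
$$w_{\rm top}(E^+)=\prod_{m_i>0}x_i^{m_i-1}\Big|_{F^+}.$$
The Gysin map $H^*(F^+;\mathbb F_2)\to H^*(L;\mathbb F_2)$ sends this class to $x^\xi$, and it is injective by §5.1. So $w_{\rm top}(E^+)\ne0$ if and only if $x^\xi\ne0$. The same holds for $E^-$ and $x^{-\xi}$. Theorem 1(a) gives the first assertion.

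If $\deg x^\xi>n$, then $\operatorname{rk}E^+>\dim F^+$. A generic section has no zeros, and Theorem 1(b) applies.

Now let $n\le3$ and $x^\xi=0$. Then $\dim F^+\le2$ and $w_{\rm top}(E^+)=0$. If $E^+$ has rank $1$, or rank greater than $\dim F^+$, it has a nowhere vanishing section.

Otherwise $E^+$ is a sum of two line bundles over a surface. The only obstruction to such a section is the twisted Euler class. This class is annihilated by $2$, because the Euler class of a line bundle is. It lies in a group isomorphic to $\mathbb Z$ or $\mathbb Z/2$, and its reduction mod $2$ vanishes. So it is zero, and Theorem 1(b) applies. The same arguments apply to $-\xi$. ∎

**Proof of Corollary 3.** A homotopy in $G/G^\vartheta$ induces a Hamiltonian isotopy of linear loops. So we may assume $\Lambda_t=\exp(t\xi)L$. This loop is generated, up to sign, by the $\sigma$-invariant function $H=\langle\xi,\cdot\rangle$. Since $\exp\xi\in G^\vartheta$ and $\vartheta\xi=-\xi$, we have $\exp(2\xi)=1$. If $H|_L$ is constant, the loop is constant and Theorem 4(a) applies.

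Otherwise, choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ containing $\xi$. The fixed points of the torus $\exp\mathfrak a$ on $L$ form the finite set $M\cap\mathfrak a$. So (P) holds.

The eigenvalues of $\operatorname{ad}\xi$ have the form $\pi im$ with $m\in\mathbb Z$. An eigenvalue with $|m|\ge2$ would give a conjugate point of the geodesic at time $1/|m|$ [He, Ch. VII, §3]. A shortest loop has no interior conjugate point, so $|m|\le1$. (McDuff and Tolman [MT2] proved the analogous statement for loops in $G$.) At a fixed point, the tangent space of $M$ is a quotient of $\mathfrak g$. Hence $E^\pm=0$, and Theorem 1(a) applies.

In the Hermitian case, loops in $U(N)/O(N)$ are classified by their Maslov index. The scalar loop $e^{\pi it}$ has index $N$ and acts trivially on $M$. So the class of $\Lambda^k$ depends only on $k$ mod $N$.

For $0\le k<N$, the class of $\Lambda^k$ contains conjugation by $\mathrm{diag}(e^{\pi it}1_k,1_{N-k})$. This half-turn has $E^\pm=0$, and its Hamiltonian is $\pm\frac12(A_{11}+\dots+A_{kk})$. On $L$, the sum in parentheses has maximum $\lambda_1+\dots+\lambda_k$ and minimum $\lambda_{N-k+1}+\dots+\lambda_N$. The formula follows. ∎

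## 7. Proof of Theorem 4

**(a)** Let $\Lambda_0=L$ be real, and suppose $\varepsilon(\Lambda)<0$. By Lemma 2.2 there is a lift $P$ with $c_+(P)<0<c_-(P)$. By Lemma 2.1, the path $P$ is homotopic to a path $Q_-$ with negative Hamiltonian and to a path $Q_+$ with positive Hamiltonian.

By (2), $Q_-*\bar Q_+$ is homotopic to $(L,0)$, so $c_+(L,0)<0$. By Lemma 2.1 again, $(L,0)$ is homotopic to a loop with negative Hamiltonian. The suspension of this loop is disjoint from $\Sigma_0$, which contradicts Lemma 3.1. Hence $\varepsilon\ge0$. For the constant loop we also have $\varepsilon\le\nu=0$.

**(b)** The argument is in the spirit of Ostrover [O]. Let $\rho_t$ be a Hamiltonian isotopy, generated by $G_t$, with $\rho_1(L)\cap L=\emptyset$. Put $P=(\rho_tL,G_t)$. Given $C\in\mathbb R$, choose a function $K$ equal to $0$ near $L$ and to $C$ near $\rho_1(L)$. Let $\beta_s$ be its flow.

By (L1) and (L2), the family $\beta_s\rho_t(L)$ has the lift
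$$\theta=(G_t\circ\beta_s^{-1}-Cs)\,dt+(K-Ct)\,ds .$$
Its ends are fixed, and its $ds$-component vanishes at $t=0,1$. So $P$ is homotopic to a path $Q$ with Hamiltonian $G_t\circ\beta_1^{-1}-C$. Applying (2) to $Q*\bar P$ gives
$$c_+(L,0)\le2\max|G|-C,\qquad c_-(L,0)\ge-2\max|G|-C .$$
Since $C$ is arbitrary, $c_+=-\infty$ and $c_-=+\infty$. By Lemma 2.2, $\varepsilon=-\infty$. ∎
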